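\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{hypothesis}{Hypothesis}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{Rem}{Remark}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Law}{\mathscr{L}}
\newcommand{\hh}{\mathfrak{h}}

\begin{document}
\title{\Large\bf Metastability for McKean-Vlasov Quasilinear Stochastic Evolution Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{145mm}
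{\bf Abstract.} We develop the Freidlin-Wentzell theory on exponential time scales for McKean-Vlasov quasilinear SPDEs with several stable states. The equation may be non-reversible, and the noise may be degenerate, multiplicative and distribution dependent. We show that the solution is described, uniformly in time, by a finite-state process whose Arrhenius exponents depend on its own law. From this we obtain the lifetimes of metastable laws, a selection rule for zero-noise limits of invariant measures, and the limit law of the transition time $\tau^\eps$ between two wells. Kramers' law fails in general: $\eps\log\tau^\eps$ converges in distribution to the running maximum of a barrier function, evaluated at a truncated uniform variable. When the escaping mass lowers the barrier, $\tau^\eps$ is asymptotically deterministic instead of exponential. The results are applied to stochastic $p$-Laplace equations and to self-stabilizing diffusions. An example with three wells shows that metastable distributions need not exist.

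\vspace{3mm}
{\bf Keywords:} McKean-Vlasov SPDE; Large deviation principle; Metastability; Kramers' law; Self-stabilizing diffusion; $p$-Laplace equation.
\end{minipage}
\end{center}

\section{Introduction}

The theory of Freidlin and Wentzell \cite{FW} has two parts. The first is the large deviation principle (LDP) on a bounded time interval. The second uses the LDP to describe times of order $e^{\lambda/\eps}$, where $\eps$ is the noise intensity. On these scales a diffusion moves between its attractors like a finite Markov chain. The quasipotential determines how long each attractor survives and where the invariant measure concentrates. The exit time $\tau^\eps$ from a well obeys Kramers' law, that is, $\eps\log\tau^\eps$ converges in probability to a constant, and $\tau^\eps/\EE\tau^\eps$ is asymptotically exponential \cite{Day}.

This paper concerns the second part of the theory for the McKean-Vlasov stochastic evolution equation
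\begin{equation}\label{eq}
dX_t^\eps=A(X_t^\eps,\Law_{X_t^\eps})dt+\sqrt{\eps}B(X_t^\eps,\Law_{X_t^\eps})dW_t ,
\end{equation}
where $\Law_{X_t^\eps}$ is the law of $X^\eps_t$. The first part is well understood. In finite dimensions the LDP was proved in \cite{HIP,DST,LSZZ}. Hong, Li and Liu \cite{HLL} proved it for quasilinear SPDEs in the variational framework, which we also use. In all these results the rate function is computed with $\Law_{X_t^\eps}$ replaced by the Dirac mass at the noiseless solution, since a rare event does not change the law. This replacement breaks down on the time scale of transitions between wells. Once a transition has become likely, a positive fraction of the mass has moved, and the barrier has changed with it.

The existing results on exit times concern the regime in which the law stays close to a Dirac mass. Herrmann, Imkeller and Peithmann \cite{HIP} proved Kramers' law under convexity assumptions; see also \cite{T12}, and \cite{T19} for a one-dimensional double well. Aleksian and Tugaut \cite{AT} removed convexity for gradient diffusions, and Aleksian and Villeneuve \cite{AV} treated more general coefficients in $\RR^d$. Both papers consider domains whose closure is attracted to a single equilibrium. The recent work \cite{JT} on bistable landscapes assumes that the effective drift is contractive. In their discussion of extensions, Aleksian and Tugaut single out two open problems: exit through a saddle point, and the description of the process on time scales at which transitions change the effective potential.

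We solve these problems, at the logarithmic level, for as long as the wells remain stable. Let $m$ be the vector of masses carried by $K$ wells. The positions $a_i(m)$ of the wells and the costs $Q_{ij}(m)$ of passing between them all depend on $m$. There are three main results.
\begin{itemize}
\item Theorem \ref{t1} reduces \eqref{eq} to a process on $\{1,\dots,K\}$ which jumps from $i$ to $j$ at rate $\exp\{-(Q_{ij}(m)+o(1))/\eps\}$, where $m$ is its own current law. There is no restriction on the time horizon.
\item Theorem \ref{t2} gives the lifetime of a law $\sum_im_i\delta_{a_i(m)}$, and a necessary condition for it to be a limit of invariant measures.
\item Theorem \ref{t3} describes a transition from one well to another. Let $h_+(s)$ be the barrier when a fraction $s$ of the mass has crossed. Let $s_*$ be the fraction at which the forward and backward barriers first balance, with $s_*=1$ if they never do. Then
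\begin{equation}\label{intro}
\eps\log\tau^\eps\ \longrightarrow\ \max_{0\le s\le \xi\wedge s_*}h_+(s)\quad\text{in distribution},\qquad \xi\text{ uniform on }[0,1].
\end{equation}
If $s_*=1$ and $h_+$ has a strict maximum at $0$, then $\tau^\eps/t^*_\eps\to1$ in probability for some deterministic $t^*_\eps$.
\end{itemize}
For example, let $dX=[X-X^3+\frac34(X-\EE X)]dt+\sqrt\eps\, dW$ with $X_0=-1$, and let $\tau^\eps$ be the hitting time of $1$. Freezing the law at $\delta_{-1}$ predicts $\eps\log\tau^\eps\to\frac3{32}$. The true limit is random, and its support is the whole interval $[\frac3{32},\frac{49}{32}]$. For a bistable stochastic $p$-Laplace equation we show that attraction produces a deterministic transition time, while repulsion produces such a continuum of exponents.

The closest earlier result on nonlinear metastability is due to Freidlin and Koralov \cite{FK}. They study backward parabolic equations in $\RR^d$ whose small diffusion matrix depends on the pointwise value of the solution. They find quasipotentials which change with the time scale, and limits supported on several wells. The function $s(\lambda)$ in Theorem \ref{t3}(i) has the same form as in their two-well theorem, and we use their idea of freezing the coefficients over long intervals. In \eqref{eq} the nonlinearity is nonlocal and also enters the drift, so the wells themselves move. A rate-independent limit for a one-dimensional constrained Fokker-Planck equation was proved in \cite{HNV}. Exponentially slow exchange of mass between clusters in one-dimensional gradient models was derived by formal arguments in \cite{EK,GGHPS}. Metastability of $N$-particle systems at fixed noise, as in \cite{CC}, concerns a different limit. We know of no earlier result of the present kind for McKean-Vlasov SPDEs, and \eqref{intro} appears to be new already in dimension one.

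The proof meets two difficulties. First, the law must be kept close to a finite-dimensional family for all time, although mass is always in transit and may be delayed near saddles. We do this by a bootstrap on exponentially long windows. Second, the remaining error in the law perturbs the drift for an exponentially long time, in directions which the noise need not control. We show that the transition costs are stable under arbitrarily many small jumps, and turn this into a probability bound by an exponential moment estimate. The finite-time bounds come from the variational formula of Budhiraja and Dupuis \cite{BD}, used uniformly in the data as in \cite{Sa}. The reduced process is analysed by balancing fluxes across cuts, an idea of Connors and Kumar \cite{CK} from simulated annealing.

Section 2 contains the framework and the statements. They are proved in Section 3. In Section 4 the hypotheses are verified for concrete equations.

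\section{Main Results}

\subsection{Mathematical framework}

Let $V\subset H\subset V^*$ be a Gelfand triple, where $H$ is a separable Hilbert space and $V$ is a separable reflexive Banach space. We write $\|\cdot\|$ for the norm of $H$, $\langle\cdot,\cdot\rangle$ for the duality between $V^*$ and $V$, and $\BB(x,r)$ for a closed ball in $H$. The space $\mathscr P_2$ of probability measures on $H$ with finite second moment carries the $L^2$-Wasserstein distance $\WW$. Let $W$ be a cylindrical Wiener process on a separable Hilbert space $U$, and let
$$A:V\times\mathscr P_2\to V^*,\qquad B:H\times\mathscr P_2\to L_2(U,H).$$

\begin{hypothesis}\label{h1}
The embedding $V\subset H$ is compact. There are constants $\alpha>1$, $C,c_0>0$ and $\kappa>\kappa'\ge0$ such that, for all $u,v\in V$ and $\mu,\nu\in\mathscr P_2$:
\begin{enumerate}
\item[{\bf (H1)}] The map $(u,\mu)\mapsto\langle A(u,\mu),v\rangle$ is continuous on $V\times\mathscr P_2$.
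\item[{\bf (H2)}] $2\langle A(u,\mu),u\rangle\le C-c_0\|u\|_V^\alpha-\kappa\|u\|^2+\kappa'\mu(\|\cdot\|^2)$.
\item[{\bf (H3)}] Both $\langle A(u,\mu)-A(v,\nu),u-v\rangle$ and $\|B(u,\mu)-B(v,\nu)\|^2_{L_2(U,H)}$ are at most $C(\|u-v\|^2+\WW(\mu,\nu)^2)$.
\item[{\bf (H4)}] $\|A(u,\mu)\|_{V^*}^{\alpha/(\alpha-1)}\le C(1+\|u\|_V^\alpha+\mu(\|\cdot\|^2))$ and $\|B(u,\mu)\|_{L_2(U,H)}\le C$.
\end{enumerate}
\end{hypothesis}

These are the autonomous conditions of \cite{HLL}, with dissipativity, boundedness of $B$ and compactness added for the long-time problem. For each square integrable initial value, \eqref{eq} has a unique variational solution. It has continuous paths in $H$, and $\EE\sup_{t\le T}\|X_t^\eps\|^2<\infty$ for all $T$; see \cite[Proposition 2.1]{HLL}. We put $\mu^\eps_t=\Law_{X^\eps_t}$. We write $\Phi_t\nu$ for the law at time $t$ of the solution with $\eps=0$ and initial law $\nu$.

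We now describe the wells. Let $K\ge2$, and let $\Sigma$ be the simplex of probability vectors on $\{1,\dots,K\}$, with vertices $e_i$ and the maximum norm $|\cdot|$. Let $\MM\subset\Sigma$ be relatively open; the main case is $\MM=\Sigma$. Suppose we are given $r>0$ and continuous maps $a_1,\dots,a_K:\overline\MM\to H$ with values in $V$, such that the balls $\BB(a_i(m),2r)$ are disjoint and
$$A(a_i(m),\pi_m)=0\quad(1\le i\le K),\qquad\text{where }\ \pi_m:=\sum_{i=1}^Km_i\delta_{a_i(m)}.$$
In particular $\Phi_t\pi_m=\pi_m$. A \emph{control} is a compactly supported $\phi\in L^2(\RR_+;U)$, and its \emph{cost} is $I(\phi)=\frac12\int\|\phi_t\|_U^2dt$. Let $y^\phi(x,m)$ solve the frozen skeleton equation
\begin{equation}\label{skel}
\dot y_t=A(y_t,\pi_m)+B(y_t,\pi_m)\phi_t,\qquad y_0=x,
\end{equation}
and let $S^m_tx=y^0_t(x,m)$. The quasipotentials are
$$Q_j(x,m)=\inf\Big\{I(\phi):\lim_{t\to\infty}y_t^\phi(x,m)=a_j(m)\Big\},\qquad Q_{ij}(m)=Q_j(a_i(m),m).$$

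\begin{hypothesis}\label{h2}
The following two conditions hold.
\begin{enumerate}
\item[{\bf (M1)}] (The wells are stable.) As $t\to\infty$, uniformly in $m\in\overline\MM$ and $i$,
$$\sup_{x\in\BB(a_i(m),2r)}\|S_t^mx-a_i(m)\|\to0,\qquad \sup_\nu\WW(\Phi_t\nu,\pi_m)\to0 .$$
The second supremum is over all $\nu$ with $\nu(\BB(a_j(m),2r))=m_j$ for every $j$.
\item[{\bf (M2)}] (There are no other traps.) For each $m\in\overline\MM$, all $Q_{ij}(m)$ are finite. There is a set $\mathcal R_m\subset H$ which contains a cluster point of $(S^m_nx)_{n\in\mathbb N}$ for every $x\in H$. Each function $Q_j(\cdot,m)$ on $H$ is continuous at the points of $\mathcal R_m$ and takes finitely many values on $\mathcal R_m$. Finally, $\min_jQ_j(\cdot,m)=0$ on $\mathcal R_m$.
\end{enumerate}
\end{hypothesis}

\begin{Rem}
Both conditions involve only noiseless equations. For non-degenerate diffusions in $\RR^d$, (M1) follows from linear stability, and (M2) follows from the usual assumption of \cite[Chapter 6]{FW} for the frozen equation; see Theorem \ref{tSDE}. The interaction is not assumed to be small. The saddles may be degenerate and infinite in number.
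\end{Rem}

\begin{definition}
The initial values $X_0^\eps$ are \emph{prepared at} $m^\circ\in\MM$ if $\WW(\mu_0^\eps,\pi_{m^\circ})\to0$ and $\limsup_{\eps\to0}\eps\log\EE e^{\beta\|X_0^\eps\|^2/\eps}<\infty$ for some $\beta>0$.
\end{definition}

Suppose that $X_0^\eps=x$ and that the noiseless solution converges to $a_1(e_1)$. By Lemma \ref{lbasic} below, $X^\eps_{t_\eps}$ is then prepared at $e_1$ if $t_\eps\to\infty$ slowly enough. So such initial values are covered after a negligible time shift. All statements below also hold when $\eps\to0$ along a sequence.

\subsection{Metastability}

In this subsection Hypotheses \ref{h1} and \ref{h2} are in force.

\begin{theorem}[Reduction]\label{t1}
Let $X_0^\eps$ be prepared at $m^\circ\in\MM$, and let $\MM_0\subset\MM$ be a compact neighbourhood of $m^\circ$ in $\Sigma$. There are integers $T_\eps\to\infty$ with $\eps\log T_\eps\to0$, numbers $\eta_\eps\to0$, and processes $(Z^\eps_k)_{k\ge0}$ with values in $\{1,\dots,K\}$, defined on an extension of the probability space, with the following properties. Let $m_k^\eps$ be the law of $Z_k^\eps$, and put
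$$k_\eps=\inf\{k:m_k^\eps\notin\MM_0\},\qquad \mathcal T_k=[kT_\eps,(k+1)T_\eps).$$
Then $m_0^\eps\to m^\circ$, and:

(i) $\displaystyle\sup_{k\le k_\eps}\ \sup_{t\in\mathcal T_k}\EE\|X_t^\eps-a_{Z^\eps_k}(m^\eps_k)\|^2\to0$.

(ii) For $k<k_\eps$ and $j\ne i$, on the event $\{Z^\eps_k=i\}$,
$$\big|\eps\log\PP(Z^\eps_{k+1}=j\mid Z^\eps_0,\dots,Z^\eps_k)+Q_{ij}(m^\eps_k)\big|\le\eta_\eps .$$

(iii) $\displaystyle\eps\log\sup_{k\le k_\eps}\PP\Big(\inf_{t\in\mathcal T_k}\|X_t^\eps-a_{Z^\eps_k}(m^\eps_k)\|>\eta_\eps\Big)\to-\infty$.

\noindent If $\MM=\Sigma$, one may take $\MM_0=\Sigma$, and then $k_\eps=\infty$.
\end{theorem}

To state the consequences we need the depths of the wells. All the following quantities depend on $m$. Let
$$w_i=\min_g\sum_{(l\to l')\in g}Q_{ll'},$$
where $g$ ranges over the spanning trees of $\{1,\dots,K\}$ directed towards $i$. The \emph{height} of a path $(i_0,\dots,i_n)$ with distinct consecutive entries is
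$$\max_{l<n}\,(w_{i_l}+Q_{i_li_{l+1}})-w_{i_0}.$$
For $i\ne j$, let $\Gamma_{ij}$ be the least height of a path from $i$ to $j$. With $\min\emptyset=\infty$, put
$$\underline\Lambda(m)=\min\{\Gamma_{ij}:m_i>0,\ j\ne i,\ w_j\le w_i\},\qquad
\overline\Lambda(m)=\min\{\Gamma_{ij}:m_i>0,\ w_j<w_i\}.$$
These two numbers agree when the $w_i(m)$ are distinct. We write $\Lambda\prec d$ if $\Lambda<d$ or $\Lambda=d=\infty$, and we set $e^{\infty}=\infty$.

\begin{theorem}[Lifetimes and invariant measures]\label{t2}
Let $m\in\MM$.

(i) If $X_0^\eps$ is prepared at $m$ and $0<\Lambda\prec\underline\Lambda(m)$, then $\sup_{t\le e^{\Lambda/\eps}}\WW(\mu_t^\eps,\pi_m)\to0$.

(ii) If $X_0^\eps$ is prepared at $m$ and $\Lambda>\overline\Lambda(m)$, then $\liminf_{\eps\to0}\sup_{t\le e^{\Lambda/\eps}}\WW(\mu_t^\eps,\pi_m)>0$.

(iii) If invariant measures of \eqref{eq} converge to $\pi_m$ in $\mathscr P_2$ as $\eps\to0$, then $w_i(m)=\min_jw_j(m)$ whenever $m_i>0$.
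\end{theorem}

Next we follow the mass from well $1$ to well $2$. Put
$$m(s)=(1-s)e_1+se_2,\quad h_+(s)=\Gamma_{12}(m(s)),\quad h_-(s)=\Gamma_{21}(m(s)),\quad \bar h(s)=\max_{[0,s]}h_+ .$$
For $K=2$ these are simply $h_+=Q_{12}$ and $h_-=Q_{21}$. For $J\subset\{1,\dots,K\}$ and $i\in J$, let $d_i^J$ be the least height of a path which starts at $i$, has all its other entries outside $J$, and ends at a well $l$ with $w_l\le w_i$. Thus $\underline\Lambda(m)=\min\{d_i^{\{i\}}:m_i>0\}$.

\begin{hypothesis}\label{h3}
There is $s_*\in[0,1]$ such that $m(s)\in\MM$ for $s\le s_*$, and:
\begin{enumerate}
\item[{\bf (T1)}] $h_+<h_-$ on $[0,s_*)$. If $s_*<1$, then $h_+(u)>h_-(u)$ at points $u>s_*$ arbitrarily close to $s_*$.
\item[{\bf (T2)}] There is $\Lambda\in(\bar h(s_*),\infty]$ with $\Lambda\prec d_i^{\{1,2\}}(m(s))$ for $i=1,2$ and $s\le s_*$.
\end{enumerate}
\end{hypothesis}

Condition (T2) allows the process to pass through other wells, but not to be captured by them before time $e^{\Lambda/\eps}$. For $K=2$ it always holds with $\Lambda=\infty$. If also $\MM=\Sigma$, then (T1) holds for some $s_*$ unless $h_+$ and $h_-$ first meet without crossing.

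\begin{theorem}[Transition law]\label{t3}
Assume Hypothesis \ref{h3}, and let $X_0^\eps$ be prepared at $e_1$. Let $s(\lambda)$ be the length of $\{s\in[0,s_*]:\bar h(s)\le\lambda\}$.

(i) Let $t_\eps\le e^{\Lambda/\eps}$ and $\eps\log t_\eps\to\lambda\in(0,\infty]$. If $\lambda$ is not a jump point of $s(\cdot)$, then $\WW(\mu^\eps_{t_\eps},\pi_{m(s(\lambda))})\to0$.

\noindent Let $G\subset H$ be closed. Suppose that for each $s\le s_*$ the point $a_2(m(s))$ is interior to $G$, and $S_t^{m(s)}x\to a_2(m(s))$ uniformly in $x\in G$. Put $\tau^\eps=\inf\{t:X^\eps_t\in G\}$.

(ii) $\eps\log\tau^\eps$ converges in distribution to $\bar h(\xi\wedge s_*)$, where $\xi$ is uniform on $[0,1]$.

(iii) If $s_*=1$ and $h_+(s)<h_+(0)$ for all $s\in(0,1]$, there are deterministic times $t^*_\eps$ with $\eps\log t^*_\eps\to h_+(0)$ such that $\tau^\eps/t^*_\eps\to1$ in probability.
\end{theorem}

\begin{Rem}
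By (ii), Kramers' law holds if and only if $h_+\le h_+(0)$ on $[0,s_*]$. If $s_*=1$ and $\bar h(1)<\lambda<\Lambda$, the solution at time $e^{\lambda/\eps}$ is prepared at $e_2$, so successive transitions can be treated in turn. Some restriction such as Hypothesis \ref{h3} is needed for $K\ge3$: in Theorem \ref{tosc} the law keeps moving forever. We do not treat sub-exponential prefactors, or the evolution after a well has lost its stability.
\end{Rem}

\section{Proof of main results}

A \emph{flow} is a continuous curve $\nu=(\nu_t)$ in $\mathscr P_2$. It is \emph{$\rho$-close to $m$} if $\WW(\nu_t,\pi_m)\le\rho$ on the time interval under consideration. For $\eps\in[0,1]$ and a predictable $\phi$ of bounded cost, let $Y^{\eps,\phi}(x,\nu)$ solve
$$dY_t=A(Y_t,\nu_t)dt+B(Y_t,\nu_t)(\phi_tdt+\sqrt\eps\,dW_t),\qquad Y_0=x .$$
For well-posedness see \cite[Section 4.2]{LR} and \cite[Lemmas 2.1 and 3.1]{HLL}. We write $Y=Y^{\eps,0}(x,\nu)$. This is a time-inhomogeneous Markov process \cite[Section 4.3]{LR}. It is strong Markov, since it has continuous paths and depends continuously on its data. The process $X^\eps$ solves this equation with $\nu=\mu^\eps$ and $\phi=0$. Hence estimates on $Y$ which are uniform in the flow apply to $X^\eps$ after any stopping time. The initial values are always assumed to be prepared.

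\subsection{Finite-time estimates}

\begin{lemma}\label{lbasic}
If $I(\phi)\le L$ almost surely, then
\begin{equation}\label{comp}
\EE\sup_{t\le T}\|Y_t^{\eps,\phi}(x,\nu)-Y_t^{0,\phi}(x',\nu')\|^2\le C_{T,L}\Big(\|x-x'\|^2+\sup_{t\le T}\WW(\nu_t,\nu'_t)^2+\eps\Big).
\end{equation}
For $t\ge0$, $s\le T$ and $\nu_0\in\mathscr P_2$,
\begin{equation}\label{complaw}
\WW(\mu^\eps_{t+s},\Phi_s\nu_0)^2\le C_T\big(\WW(\mu^\eps_t,\nu_0)^2+\eps\big).
\end{equation}
There are $\beta,C>0$ such that, for small $\eps$,
\begin{equation}\label{mom}
\sup_{t\ge0}\EE e^{\beta\|X_t^\eps\|^2/\eps}\le e^{C/\eps},\qquad \sup_{t\ge0}\EE\|X_t^\eps\|^4\le C .
\end{equation}
The bounds \eqref{mom} also hold for every stationary solution with law in $\mathscr P_2$. Finally, for each $R$ the set $\{S_1^mx:\|x\|\le R,\ m\in\overline\MM\}$ has compact closure $\mathcal K_R$.
\end{lemma}

\begin{proof}
Let $D$ be the difference in \eqref{comp} and $\rho=\sup_{t\le T}\WW(\nu_t,\nu'_t)$. It\^o's formula, (H3) and the bound on $B$ give
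$$\|D_t\|^2\le\|D_0\|^2+C_T(\rho^2+\eps)+C\int_0^t(1+\|\phi_s\|_U^2)\|D_s\|^2ds+M_t,$$
where $M$ is a martingale with $d\langle M\rangle_t\le C\eps\|D_t\|^2dt$. Apply Gronwall's lemma pathwise, and then the Burkholder-Davis-Gundy and Young inequalities. This proves \eqref{comp}. The same computation with optimally coupled initial values gives \eqref{complaw}, because the squared distance between the two laws is at most $\EE\|D_s\|^2$.

By (H2), $\frac{d}{dt}\EE\|X^\eps_t\|^2\le C-(\kappa-\kappa')\EE\|X^\eps_t\|^2$. So the second moments are bounded uniformly in $t$ and $\eps$, also in the stationary case. For small $\beta$, the drift of $f_t=e^{\beta\|X^\eps_t\|^2/\eps}$ is therefore at most
$$\frac\beta\eps f_t\big(C-\kappa\|X^\eps_t\|^2+C\beta\|X^\eps_t\|^2\big)\le -f_t+e^{C'/\eps}.$$
After localization, $\EE[f_t\mid X^\eps_0]\le e^{-t}f_0+e^{C'/\eps}$. This gives the first bound in \eqref{mom} for prepared data. In the stationary case, use $\EE[f_0\wedge n]\le\EE[(e^{-t}f_0+e^{C'/\eps})\wedge n]$, and let $t\to\infty$ and then $n\to\infty$. The second bound follows from the first by Jensen's inequality.

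For solutions of \eqref{skel}, (H2) gives
\begin{equation}\label{energy}
\frac{d}{dt}\|y_t\|^2+c_0\|y_t\|_V^\alpha\le C-\frac\kappa2\|y_t\|^2+C\|\phi_t\|_U^2 .
\end{equation}
So if $\|x\|\le R$, then at some time $s\le1$ the point $S^m_sx$ lies in a fixed ball of $V$. This ball is relatively compact in $H$. Now $S_1^mx=S^m_{1-s}S_s^mx$, and $(t,z,m)\mapsto S^m_tz$ is continuous by \eqref{comp}. The last claim follows.
\end{proof}

\begin{lemma}\label{lldp}
Let $T,L,\delta>0$ and $\vartheta\in(0,1)$. There are $\rho,c>0$ such that the following holds whenever $\eps\le\rho$, $\|x-x'\|\le\rho$ and $\nu$ is $\rho$-close to $m$. Write $y^\phi=y^\phi(x',m)$, and let $d$ be the distance of $C([0,T];H)$.

(a) $\PP(d(Y,y^\phi)<\delta)\ge\frac14e^{-I(\phi)/\eps}$ if $I(\phi)\le L$.

(b) $\PP(d(Y,\mathcal Y_s)\ge\delta)\le e^{-(1-\vartheta)s/\eps}$ for $0<s\le L$, where $\mathcal Y_s=\{y^\phi:I(\phi)\le s\}$.

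(c) $\PP(d(Y,y^0)\ge\delta)\le e^{-c/\eps}$.
\end{lemma}

\begin{proof}
(a) By Girsanov's theorem the probability equals
$$\EE\Big[\mathbf 1_{\{d(Y^{\eps,\phi},y^\phi)<\delta\}}\exp\Big(-\eps^{-1/2}\int\langle\phi,dW\rangle_U-I(\phi)/\eps\Big)\Big].$$
By \eqref{comp} the event in the indicator has probability at least $3/4$ for small $\rho$. The stochastic integral is nonpositive with probability at least $1/2$.

(b) Let $F(y)=s(1-d(y,\mathcal Y_s)/\delta)^+$. The probability is at most $\EE e^{-F(Y)/\eps}$. The variational formula of \cite{BD} states that
$$-\eps\log\EE e^{-F(Y)/\eps}=\inf_\phi\EE\big[I(\phi)+F(Y^{\eps,\phi})\big],$$
where the infimum is over predictable $\phi$ of bounded cost. Let $\phi'$ be $\phi$ switched off when its accumulated cost reaches $s$. Either $I(\phi)>s$ or $\phi=\phi'$. In both cases
$$I(\phi)+F(Y^{\eps,\phi})\ge s\big(1-d(Y^{\eps,\phi'},y^{\phi'})/\delta\big).$$
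By \eqref{comp}, the expectation of the right side is at least $(1-\vartheta)s$ for small $\rho$.

(c) Subtracting the two skeleton equations gives $d(y^\phi,y^0)^2\le C_TI(\phi)$. Apply (b) with $\delta/2$ and a small $s$.
\end{proof}

\begin{lemma}[Staying in a well]\label{lstay}
For $r'\in(0,r]$ there are $T_1\in\mathbb N$ and $\rho_1,c_1>0$ with the following property. If $\eps$ is small, $x\in\BB(a_i(m),2r)$ and $\nu$ is $\rho_1$-close to $m$, then
$$\PP\big(\|Y_s-a_i(m)\|>r'\text{ for some }s\in[T_1,t]\big)\le te^{-c_1/\eps}.$$
\end{lemma}

\begin{proof}
By (M1), choose $T_1$ such that $S_s^m\BB(a_i(m),2r)\subset\BB(a_i(m),r'/2)$ for $s\ge T_1$. Apply Lemma \ref{lldp}(c), with $T=2T_1$ and $\delta=r'/2$, at the times $0,T_1,2T_1,\dots$
\end{proof}

\subsection{The quasipotential and the transition probabilities}

We begin with some elementary facts. In the definition of $Q_j$ it suffices to reach the interior of $\BB(a_j(m),2r)$. By \eqref{comp}, $Q_j$ is therefore upper semicontinuous on $H\times\overline\MM$; this does not use (M2). Concatenating controls gives
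\begin{equation}\label{dpp}
Q_j(x,m)\le I(\phi)+Q_j(y^\phi_t(x,m),m).
\end{equation}
Take $\phi=0$ and pass to a cluster point in $\mathcal R_m$. This yields
\begin{equation}\label{notrap}
\min_jQ_j(x,m)=0\quad\text{for all }x\in H .
\end{equation}
In the same way $Q_j(x,m)\le\max_iQ_{ij}(m)$. By upper semicontinuity,
$$L:=1+\sup\{Q_{ij}(m):m\in\overline\MM,\ 1\le i,j\le K\}<\infty,$$
and $L$ has this meaning from now on. Finally, a control of small enough cost keeps $y^\phi(a_i(m),m)$ in $\BB(a_i(m),2r)$ at all multiples of $T_1$. So the $Q_{ij}$, $i\ne j$, are bounded below by a positive constant.

An \emph{$(m,\delta)$-pseudo-orbit} is a sequence $x_0,\dots,x_n$ in $H$, together with controls $\phi_0,\dots,\phi_{n-1}$ on $[0,1]$, such that $\|x_{l+1}-y_1^{\phi_l}(x_l,m)\|<\delta$. Its cost is $\sum_lI(\phi_l)$. The point of the next lemma is that $n$ is arbitrary.

\begin{lemma}\label{lchain}
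The functions $Q_{ij}$ are continuous on $\overline\MM$. For each $\eta>0$ there is $\delta>0$ such that, for all $m$ and $i\ne j$, every $(m,\delta)$-pseudo-orbit from $\BB(a_i(m),\delta)$ to $\BB(a_j(m),\delta)$ has cost at least $Q_{ij}(m)-\eta$.
\end{lemma}

\begin{proof}
Fix $m,i,j$ at first, and write $q=Q_j(\cdot,m)$. We need only consider pseudo-orbits of cost at most $L$, with $\delta\le1$. By \eqref{energy} they satisfy $\|x_{l+1}\|\le e^{-\kappa/4}\|x_l\|+C$, so they lie in a fixed ball $\BB(0,R)$.

The set $\mathcal V=q(\mathcal R_m)$ is finite. It contains $Q_{ij}$ and $0$, because the wells belong to $\mathcal R_m$. Let $\eta'=\eta/(2\#\mathcal V)$. For $v\in\mathcal V$, let $O_v$ be the interior of $\{|q-v|<\eta'\}$. By (M2) these open sets cover $\mathcal R_m$, so every uncontrolled orbit meets one of them at an integer time. Since $\mathcal K_R$ is compact, there are $n_0$ and $\gamma>0$ with the following property: each $x\in\BB(0,R)$ satisfies $\BB(S_n^mx,2\gamma)\subset O_v$ for some $v$ and some $1\le n\le n_0$. We may assume that $\BB(a_i,2\gamma)\subset O_{Q_{ij}}$, that $\BB(a_j,2\gamma)\subset O_0$, and that $\delta\le\gamma$.

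Call an index $l$ a \emph{visit} if $\BB(x_l,\gamma)\subset O_v$ for some $v$, and attach one such value $v$ to it. The first index is a visit with value $Q_{ij}$, and the last is a visit with value $0$. There is $c>0$ such that, for small $\delta$, any $n_0$ steps of total cost at most $c$ stay within $\gamma$ of the uncontrolled orbit, and hence contain a visit. So consecutive visits are at most $n_1=n_0(L/c+2)$ steps apart.

By \eqref{comp} we can now reduce $\delta$ so that any segment of at most $n_1$ steps ends within $\gamma$ of the exact solution with the same starting point and controls. Let $l<l'$ be consecutive visits with values $v,v'$. The exact solution starts in $O_v$ and ends in $O_{v'}$. By \eqref{dpp}, the segment costs at least $v-v'-2\eta'$. Keep only the segments at whose end the running minimum of the values decreases. There are at most $\#\mathcal V$ of them, and their differences $v-v'$ add up to at least $Q_{ij}$. So the total cost is at least $Q_{ij}-\eta$.

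Now let $m'$ be near $m$. By \eqref{comp}, an $(m',\delta/2)$-pseudo-orbit of cost at most $L$ joining the $\delta/2$-balls for $m'$ is an $(m,\delta)$-pseudo-orbit joining the $\delta$-balls for $m$. So it costs at least $Q_{ij}(m)-\eta$. Applied to exact solutions, this shows that $Q_{ij}$ is lower semicontinuous, hence continuous. A finite cover of $\overline\MM$ then makes $\delta$ independent of $m$.
\end{proof}

\begin{lemma}[Transitions]\label{ltrans}
For $\eta>0$ there are $T_2\in\mathbb N$ and $\rho_2,c_2>0$ with the following property. If $\eps$ is small, $i\ne j$, $x\in\BB(a_i(m),\rho_2)$ and $\nu$ is $\rho_2$-close to $m$, then
\begin{align}
\PP\big(Y_{T_2}\in\BB(a_j(m),2r)\big)&\ge e^{-(Q_{ij}(m)+\eta)/\eps},\label{low}\\
\PP\big(Y_n\in\BB(a_j(m),\rho_2)\text{ for some integer }n\le e^{c_2/\eps}\big)&\le e^{-(Q_{ij}(m)-\eta)/\eps}.\label{up}
\end{align}
\end{lemma}

\begin{proof}
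For each $m$, choose a control of cost less than $Q_{ij}(m)+\eta/2$ which leads from $a_i(m)$ to the interior of $\BB(a_j(m),2r)$ and is then switched off. The same control works for nearby $m$, so finitely many controls suffice. By (M1), all these trajectories lie in $\BB(a_j(m),r)$ at a common time $T_2$. Now \eqref{low} follows from Lemma \ref{lldp}(a).

For \eqref{up}, take $\delta$ from Lemma \ref{lchain} with $\eta/2$, and let $\rho_2\le\delta$. We may assume $\eta<1$. Put $\vartheta=\eta/(8L)$ and
$$\zeta_l=L\wedge\inf\{I(\phi):\|Y_{l+1}-y_1^\phi(Y_l,m)\|<\delta\}.$$
This is an upper semicontinuous function of $(Y_l,Y_{l+1})$. By Lemma \ref{lldp}(b) and (c), there is $c>0$ such that, for small $\rho_2$,
$$\PP(\zeta_l>s\mid\mathscr F_l)\le e^{-(1-\vartheta)(s\vee c)/\eps},\qquad 0\le s\le L .$$
It follows that
$$\EE\big[e^{(1-2\vartheta)\zeta_l/\eps}\mid\mathscr F_l\big]\le1+\frac1\eps\int_0^Le^{(1-2\vartheta)s/\eps}\,\PP(\zeta_l>s\mid\mathscr F_l)\,ds\le1+\frac L\eps e^{-\vartheta c/\eps}.$$
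Let $c_2=\vartheta c/2$ and $\zeta=\sum_{l+1\le e^{c_2/\eps}}\zeta_l$. Then $\EE e^{(1-2\vartheta)\zeta/\eps}\le2$ for small $\eps$. On the event in \eqref{up}, Lemma \ref{lchain} gives $\zeta\ge Q_{ij}(m)-\eta/2$. Markov's inequality completes the proof.
\end{proof}

\begin{lemma}[Return to the wells]\label{lret}
For $\gamma,r',M>0$ there is $\rho_3>0$ with the following property. Let $\eps$ be small, $N=\lceil e^{\gamma/\eps}\rceil$ and $t\ge0$. If $\mu^\eps$ is $\rho_3$-close to $m$ on $[t,t+N]$, then
$$\PP\Big(X^\eps_{t+n}\notin\bigcup_j\BB(a_j(m),r')\text{ for }n=0,1,\dots,N\Big)\le e^{-M/\eps}.$$
\end{lemma}

\begin{proof}
By \eqref{mom}, there is $R$ such that $\|X^\eps_{t+n}\|\le R$ for all $n\le N$, except with probability $\frac12e^{-M/\eps}$. Apply \eqref{notrap} at each point of the compact set $\mathcal K_R\times\overline\MM$ and take a finite cover, as in the proof of \eqref{low}. We obtain an integer $T_3$ such that every $x\in\BB(0,R)$ can be steered into $\bigcup_j\BB(a_j(m),r'/2)$ at time $T_3$ with cost at most $\gamma/2$. By Lemma \ref{lldp}(a) and the Markov property, the probability in question is at most
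$$\tfrac12e^{-M/\eps}+\big(1-\tfrac14e^{-\gamma/(2\eps)}\big)^{\lfloor N/T_3\rfloor}.$$
The last term is doubly exponentially small.
\end{proof}

\subsection{Control of the law and proof of Theorem \ref{t1}}

Fix a compact set $\MM_1\subset\MM$ which is a neighbourhood of $\MM_0$ in $\Sigma$.

\begin{proposition}\label{plaw}
There are $c>0$, times $\bar t_\eps\in[e^{c/\eps},\infty]$ and functions $\bar m^\eps:[0,\bar t_\eps]\to\MM$ with $\bar m^\eps(0)=m^\circ$, such that
$$\sup_{t\le\bar t_\eps}\WW(\mu_t^\eps,\pi_{\bar m^\eps(t)})\to0,\qquad \sup_{|t-s|\le e^{c/\eps}}|\bar m^\eps(t)-\bar m^\eps(s)|\to0 .$$
If $\bar t_\eps<\infty$, then $\bar m^\eps(\bar t_\eps)\notin\MM_1$.
\end{proposition}

\begin{proof}
Take $T_1,\rho_1,c_1$ from Lemma \ref{lstay} with $r'=r$. Put $c=c_1/2$ and $N=\lceil e^{c/\eps}\rceil$. Take $\rho_3$ from Lemma \ref{lret} with $\gamma=c$, $r'=r$ and $M=1$. None of these constants depends on the accuracy $\delta$ used below.

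\emph{Step 1.} For each $\delta>0$ there are $T(\delta),\varsigma(\delta)>0$ such that, for small $\eps$ and all $t$ and $m$,
\begin{equation}\label{relax}
\mu^\eps_t(\BB(a_i(m),2r))\ge m_i-\varsigma(\delta)\ \text{ for all }i\quad\Longrightarrow\quad\WW(\mu^\eps_{t+T(\delta)},\pi_m)\le\delta .
\end{equation}
Indeed, choose $T(\delta)$ so that the second supremum in (M1) is at most $\delta/2$. By moving a mass of at most $K\varsigma$ to the wells, we turn $\mu_t^\eps$ into a measure $\nu$ admissible in (M1). The fourth moment bound gives $\WW(\mu_t^\eps,\nu)^2\le C\sqrt\varsigma$. Now apply \eqref{complaw} with $\varsigma$ small.

\emph{Step 2.} Let $\delta\le\rho_1\wedge\rho_3$ and $T=T(\delta)$. Take $\varsigma\le\varsigma(\delta)\wedge(\delta/K)$ so small that, for $m\in\MM_1$ and $m'\in\Sigma$,
$$|m'-m|\le K\varsigma\quad\Longrightarrow\quad m'\in\MM\ \text{ and }\ \max_i\|a_i(m')-a_i(m)\|\le r .$$
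Suppose that $m\in\MM_1$ and $\WW(\mu^\eps_{t_0},\pi_m)\le\delta'$, where $\delta'\le\delta$ is chosen next. We shift time so that $t_0=0$; all estimates are uniform in $t_0$ and $m$. By \eqref{complaw} and Chebyshev's inequality, we can fix $\delta'$ such that, for small $\eps$, the flow $\mu^\eps$ is $\delta$-close to $m$ on $[0,T_1+T]$ and $\mu^\eps_0(\BB(a_i(m),r))\ge m_i-\varsigma/2$.

Suppose $\mu^\eps$ is $\delta$-close to $m$ on $[0,t]$, where $t\le3N$. Lemma \ref{lstay} gives
\begin{equation}\label{mass}
\mu_s^\eps(\BB(a_i(m),r))\ge m_i-\varsigma/2-3Ne^{-c_1/\eps}\ge m_i-\varsigma,\qquad T_1\le s\le t .
\end{equation}
By \eqref{relax}, the flow is then $\delta$-close to $m$ on $[0,t+T]$. By induction it is $\delta$-close to $m$ on $[0,3N]$.

\emph{Step 3.} We now recover the initial accuracy $\delta'$. Let $t_1=3N-T(\delta')$. By Lemma \ref{lret}, with probability $1-o(1)$ the process enters $\bigcup_j\BB(a_j(m),r)$ by time $N$. By Lemma \ref{lstay}, it lies in this union at time $t_1$ with probability $1-o(1)$. Let $m'\in\Sigma$ be proportional to the vector of masses $\mu^\eps_{t_1}(\BB(a_i(m),r))$. By \eqref{mass}, $|m'-m|\le K\varsigma\le\delta$. Hence $m'\in\MM$ and
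$$\mu^\eps_{t_1}(\BB(a_i(m'),2r))\ge m_i'-o(1).$$
Applying \eqref{relax} with $\delta'$ gives $\WW(\mu^\eps_{3N},\pi_{m'})\le\delta'$ for small $\eps$.

Steps 2 and 3 can thus be repeated, starting from $m^\circ$, until the new vector lies outside $\MM_1$. This defines $\bar m^\eps$ as a function which is constant on intervals of length $3N$, with jumps and approximation error at most $\delta$. Finally let $\delta=\delta_\eps\to0$ slowly enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
By a diagonal argument, it suffices to carry out the construction for each fixed $\eta>0$, with $\eps\log T_\eps\le\eta$ and with $2\eta$ in place of $\eta_\eps$.

Take $T_2,\rho_2,c_2$ from Lemma \ref{ltrans}, and put $r'=\frac12\min(\rho_2,r,\eta)$. Take $T_1,c_1$ from Lemma \ref{lstay} for the radius $r'/2$, and $c$ from Proposition \ref{plaw}. Choose $0<\gamma<\min(\eta,c,c_1,c_2)$, and put
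$$N=\lceil e^{\gamma/\eps}\rceil,\qquad T=T_\eps=2N,\qquad \bar m_k=\bar m^\eps(kT),\qquad \bar k=\lfloor\bar t_\eps/T\rfloor-1 .$$
All estimates below are uniform in $k\le\bar k$. For $k<\bar k$, the flow $\mu^\eps$ is $o(1)$-close to $\bar m_k$ on $[kT,(k+2)T]$, and $\bar m_{k+1}-\bar m_k\to0$.

Let $\sigma_k$ be the first integer in $[kT,kT+N]$ at which $X^\eps$ lies in some ball $\BB(a_i(\bar m_k),r')$, and let $\hat Z_k$ be the index $i$. If there is no such integer, put $\sigma_k=kT+N$ and $\hat Z_k=0$. By Lemma \ref{lret},
\begin{equation}\label{fail}
\eps\log\sup_{k\le\bar k}\PP(\hat Z_k=0)\to-\infty .
\end{equation}

Let $k<\bar k$, let $i,j\ge1$ be distinct, and condition on $\mathscr F_{\sigma_k}$, on the event $\hat Z_k=i$. By \eqref{low}, the process lies in $\BB(a_j(\bar m_k),2r)$ at time $\sigma_k+T_2$ with probability at least $e^{-(Q_{ij}(\bar m_k)+\eta)/\eps}$. Given this, Lemma \ref{lstay} shows that with probability at least $1/2$ it lies in $\BB(a_j(\bar m_k),r'/2)$ at time $(k+1)T$. Then $\hat Z_{k+1}=j$. Conversely, $\hat Z_{k+1}=j$ requires a visit to $\BB(a_j(\bar m_k),\rho_2)$ at an integer time within $3N$ of $\sigma_k$, and \eqref{up} applies. Thus
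\begin{equation}\label{two}
\tfrac12e^{-(Q_{ij}(\bar m_k)+\eta)/\eps}\le\PP(\hat Z_{k+1}=j\mid\mathscr F_{\sigma_k})\le e^{-(Q_{ij}(\bar m_k)-\eta)/\eps}.
\end{equation}

We next remove the state $0$. Put $Z_0=\hat Z_0\vee1$. If $Z_k=\hat Z_k$, let $Z_{k+1}=\hat Z_{k+1}$ when this is nonzero, and $Z_{k+1}=Z_k$ otherwise. If $Z_k=i\ne\hat Z_k$, use independent randomness to move to each $j\ne i$ with probability $e^{-Q_{ij}(\bar m_k)/\eps}$. Keep $Z$ constant after $\bar k$. In both cases the bounds \eqref{two} hold for $Z$, conditionally on $\mathscr F_{\sigma_k}$ and the earlier randomness. They therefore hold conditionally on $Z_0,\dots,Z_k$. The probabilities $q_k=\PP(Z_k\ne\hat Z_k)$ satisfy
$$q_{k+1}\le(1-e^{-L/\eps})q_k+\PP(\hat Z_{k+1}=0).$$
Hence $q_k\le e^{L/\eps}\sup_l\PP(\hat Z_l=0)$, and $\eps\log\sup_kq_k\to-\infty$ by \eqref{fail}.

With probability $1-o(1)$, the point $X^\eps_{kT}$ is within $o(1)$ of some well $a_i(\bar m_k)$, and $Z_k=\hat Z_k=i$. It follows that $m_k^\eps-\bar m_k\to0$. If $\bar k<\infty$, then $\bar m_{\bar k}$ is within $o(1)$ of $\Sigma\setminus\MM_1$, so $k_\eps\le\bar k$. Since $Q_{ij}$ and $a_i$ are continuous, (ii) and (iii) follow.

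For (i), let $t\in\mathcal T_k$. Use Lemma \ref{lldp}(c) on $[kT,kT+T_1]$ and Lemma \ref{lstay} afterwards. They show that $X_t^\eps\in\BB(a_{Z_k}(\bar m_k),r)$ with probability $1-o(1)$. By Proposition \ref{plaw}, $X^\eps_t$ is also within $o(1)$ of some well with probability $1-o(1)$. So $X_t^\eps-a_{Z_k}(m_k^\eps)\to0$ in probability, uniformly in $t$. The fourth moment bound gives convergence in $L^2$.
\end{proof}

\subsection{The reduced process and proof of Theorem \ref{t2}}

From now on we drop $\eps$ from $Z_k$ and $m_k$. Since the $Q_{ij}$ are bounded below, $m_{k+1}-m_k\to0$ uniformly in $k<k_\eps$.

Fix $m$ and $\eta\in(0,1)$. An \emph{$(m,\eta)$-walk} is a process on $\{1,\dots,K\}$ whose conditional probability, given its past, of a step from $i$ to $j\ne i$ always lies between $e^{-(Q_{ij}(m)+\eta)/\eps}$ and $e^{-(Q_{ij}(m)-\eta)/\eps}$. Suppose that $|m_n-m|\le\delta$ for $k\le n<k'$, where $\delta=\delta(m,\eta)$ is small. Then $(Z_n)_{k\le n\le k'}$ becomes such a walk if we continue it after $k'$ as a Markov chain with probabilities $e^{-Q_{ij}(m)/\eps}$. We call this the \emph{continued walk}.

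Put $E_{ll'}=w_l+Q_{ll'}$. For every nonempty proper subset $S$ of $\{1,\dots,K\}$,
\begin{equation}\label{cutid}
\min_{l\in S,\,l'\notin S}E_{ll'}=\min_{l\in S,\,l'\notin S}E_{l'l}=:E(S).
\end{equation}
Indeed, by the tree formula \cite[Chapter 6, Lemma 3.1]{FW}, the chain with probabilities $e^{-Q_{ll'}/\eps}$ has stationary weights proportional to $e^{-(w_l+o(1))/\eps}$. Its stationary fluxes into and out of $S$ are equal.

Consider an $(m,\eta)$-walk up to an integrable stopping time $\varrho$. Let $N_l$ be the expected number of times $n<\varrho$ with $Z_n=l$. Let $N_{ll'}$ be the expected number of these times at which also $Z_{n+1}=l'$. Put $g_l=N_le^{w_l/\eps}$ and $\Theta=2K^2e^{2\eta/\eps}$. For $l\ne l'$ we have
\begin{equation}\label{flux}
g_le^{-(E_{ll'}+\eta)/\eps}\le N_{ll'}\le g_le^{-(E_{ll'}-\eta)/\eps}.
\end{equation}

\begin{lemma}\label{lcut}
If $g_i>\Theta^Kg_j$, there is a set $S$ with $i\in S$ and $j\notin S$ such that
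$$\PP(Z_0\in S)-\PP(Z_\varrho\in S)\ge\Theta^{-K}N_ie^{-\Gamma_{ij}/\eps}>0 .$$
\end{lemma}

\begin{proof}
One of the $K$ intervals $[\Theta^{-n}g_i,\Theta^{1-n}g_i)$, $1\le n\le K$, contains none of the numbers $g_l$. Call it $[g/\Theta,g)$, and let $S=\{l:g_l\ge g\}$. The left side of the inequality is the flux out of $S$ minus the flux into $S$. By \eqref{cutid} and \eqref{flux}, the first is at least $ge^{-(E(S)+\eta)/\eps}$. The second is at most $K^2\Theta^{-1}ge^{-(E(S)-\eta)/\eps}$, which is half of that number. Finally $g\ge\Theta^{1-K}g_i$, and $E(S)\le w_i+\Gamma_{ij}$ because every path from $i$ to $j$ leaves $S$.
\end{proof}

\begin{lemma}[Excursions]\label{lexc}
Let $i\in J$, let $0<\Lambda\prec d_i^J(m)$, and let $\eta$ be small enough. For an $(m,\eta)$-walk started at $i$, put $\varrho=\min\{n\ge1:Z_n\in J\}$. Then
\begin{equation}\label{tail}
\sum_{1\le n\le e^{\Lambda/\eps}}\sup\PP(\varrho>n)\to0,
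\end{equation}
where the supremum is over all such walks. If $J=\{i,j\}$ with $j\ne i$, then for small $\eps$ all such walks satisfy
\begin{equation}\label{eff}
|\eps\log\PP(Z_\varrho=j)+\Gamma_{ij}|\le(2K+3)\eta .
\end{equation}
\end{lemma}

\begin{proof}
Every step from outside $J$ leads to $i$ with probability at least $e^{-L/\eps}$. So $\PP(\varrho>n)\le(1-e^{-L/\eps})^{n-1}$, and $\varrho$ is integrable. We have $N_i=1$. If $g_l>\Theta^Kg_i$ for some $l$, Lemma \ref{lcut} would give a set $S$ with $i\notin S$ and $\PP(Z_0\in S)>0$, which is impossible. Therefore
\begin{equation}\label{occ}
N_l\le\Theta^Ke^{(w_i-w_l)/\eps},\qquad N_{ll'}\le\Theta^{K+1}e^{(w_i-E_{ll'})/\eps}.
\end{equation}

Suppose $\varrho>n$. Either $Z_1,\dots,Z_n$ all lie in $\{l:w_l>w_i\}$, or the excursion uses a step with $E_{ll'}-w_i\ge d_i^J$. So there is $c>0$, independent of $\eta$, such that
$$\PP(\varrho>n)\le\frac1nK\Theta^Ke^{-c/\eps}+K^2\Theta^{K+1}e^{-d_i^J/\eps}.$$
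This gives \eqref{tail} for finite $\Lambda$ and small $\eta$. If $\Lambda=\infty$, the last term is absent, and we use the geometric bound for $n>e^{2L/\eps}$.

Let $J=\{i,j\}$. Then $g_j=0$, and Lemma \ref{lcut} gives $\PP(Z_\varrho=j)\ge\Theta^{-K}e^{-\Gamma_{ij}/\eps}$. To reach $j$, the walk must use a step with $E_{ll'}-w_i\ge\Gamma_{ij}$. By \eqref{occ}, this has probability at most $K^2\Theta^{K+1}e^{-\Gamma_{ij}/\eps}$.
\end{proof}

Suppose that Lemma \ref{lexc} applies to every $i\in J$. Decomposing according to the last visit to $J$, we obtain from \eqref{tail} that
\begin{equation}\label{last}
\PP(Z_k\in J,\ Z_{k'}\notin J)\to0,
\end{equation}
uniformly over all $(m,\eta)$-walks and all $k,k'$ with $0\le k'-k\le e^{\Lambda/\eps}$.

\begin{proof}[Proof of Theorem \ref{t2}]
Choose $\eta$ small and then $\delta$ small. Let $k'$ be the first $k$ with $|m_k-m|>\delta$. Up to time $k'$, the process $Z$ is an $(m,\eta)$-walk.

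(i) Apply \eqref{last} with $J=\{i\}$, for each $i$ with $m_i>0$. It gives $\PP(Z_k\ne Z_0)\to0$, and so $m_k\to m$, uniformly in $k\le k'\wedge e^{\Lambda/\eps}$. Hence $k'$ is not reached within $e^{\Lambda/\eps}$ steps. Now use Theorem \ref{t1}(i).

(ii) Choose $i,j$ with $m_i>0$, $w_j<w_i$ and $\Gamma_{ij}=\overline\Lambda(m)$. We may assume $\delta<m_i/2$. Stop the walk at a deterministic time $n\le k'$. Then $N_i\ge nm_i/2$ and $N_j\le n$. So $g_i>\Theta^Kg_j$ if $\eta$ and $\eps$ are small. Lemma \ref{lcut} gives $n\le2m_i^{-1}\Theta^Ke^{\Gamma_{ij}/\eps}$. Thus $k'T_\eps\le e^{\Lambda/\eps}$ for small $\eta$ and $\eps$. At time $k'$ we have $\delta\le|m_{k'}-m|\le2\delta$. For small $\delta$, every $m'$ in this compact shell has $a_l(m')\in\BB(a_l(m),r)$ for all $l$, and so $\pi_{m'}\ne\pi_m$. Hence $\WW(\pi_{m_{k'}},\pi_m)$ is bounded below, and Theorem \ref{t1}(i) applies.

(iii) By Lemma \ref{lbasic}, the stationary solutions are prepared at $m$. By (ii), $\overline\Lambda(m)=\infty$, which is the assertion.
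\end{proof}

\subsection{Proof of Theorem \ref{t3}}

The relation $\Lambda\prec d_i^J(m)$ is open in $m$. So we can choose $u_*>s_*$, or $u_*=1$ if $s_*=1$, such that $m(u)\in\MM$ and (T2) holds for all $u\le u_*$. Apply Theorem \ref{t1} with $\MM_0$ a neighbourhood of $\{m(u):u\le u_*\}$. All radii $\delta$ below are so small that we remain in $\MM_0$. Put $J=\{1,2\}$, $\lambda_*=\bar h(s_*)$, $n_\eps=e^{\Lambda/\eps}$, and
$$s_n=\PP(Z_n=2),\quad o_n=\PP(Z_n\notin J),\quad k(s)=\inf\{n:s_n\ge s\},\quad\chi=\inf\{n:Z_n=2\}.$$
Note that $k(s)$ is deterministic.

\medskip
\emph{Step 1: a local balance law.} For each $\eta>0$ there is $\delta>0$ with the following property. Let $u\le u_*$ and $k<k'\le n_\eps$, and suppose that $|m_n-m(u)|\le\delta$ for $k\le n<k'$. Then, uniformly in $u,k,k'$,
\begin{equation}\label{bal}
o_{k'}\le o_k+o(1),\qquad|s_{k'}-s_k-F^++F^-|\le2(o_k+o_{k'}),
\end{equation}
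where
\begin{equation}\label{F}
F^+=\sum_{n=k}^{k'-1}\PP(Z_n=1)p_n^+,\qquad F^-=\sum_{n=k}^{k'-1}\PP(Z_n=2)p_n^-,\qquad|\eps\log p_n^\pm+h_\pm(u)|\le\eta .
\end{equation}

By compactness and the continuity of $h_\pm$, it suffices to prove this for a fixed $u$. Consider the continued walk. The first inequality is \eqref{last}. Let $D^+$ be the number of $n\in[k,k')$ such that $Z_n=1$ and the next visit to $J$ is at $2$. Define $D^-$ with the two wells exchanged, and put $F^\pm=\EE D^\pm$. Then \eqref{F} follows from \eqref{eff}. The two kinds of passage alternate, so $|D^+-D^-|\le1$. If $Z_k,Z_{k'}\in J$, then $D^+-D^-=\mathbf 1_{\{Z_{k'}=2\}}-\mathbf 1_{\{Z_k=2\}}$. This proves the second inequality.

\medskip
\emph{Step 2: before the balance point.} We claim that for $0\le s<s'<s_*$,
\begin{equation}\label{cross}
\eps\log\big(k(s')-k(s)\big)\to\max_{[s,s']}h_+,\qquad\max_{n\le k(s')}\big(o_n+|\PP(\chi\le n)-s_n|\big)\to0 .
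\end{equation}
Let $4\eta<\min_{[0,s']}(h_--h_+)$ and $\lambda_*+3\eta<\Lambda$, and take $\delta$ from Step 1. Choose a partition $0=u_0<\dots<u_M=s'$ which contains $s$ and has mesh at most $\min(\eta,\delta/2)$.

Suppose inductively that $k=k(u_l)$ satisfies $m_k\to m(u_l)$ and $k\le le^{(\lambda_*+2\eta)/\eps}$. This holds for $l=0$. Let $k'$ be the first $n>k$ at which one of the following occurs:
$$s_n\ge u_{l+1},\qquad|m_n-m(u_l)|>\delta,\qquad n-k\ge e^{(h_+(u_l)+2\eta)/\eps}.$$
Apply Step 1 on $[k,n]$ for each $n\le k'$. Uniformly in $n$, it gives $o_n\to0$, $F^-\to0$ and $s_n=u_l+F^++o(1)$. Also $s_n\le u_{l+1}+o(1)$, because the increments of $m_n$ tend to zero. So the second alternative does not occur. Since $\PP(Z_n=1)\ge(1-s')/2$, the third would force $F^+\to\infty$, and it does not occur either. Hence $k'=k(u_{l+1})$, $m_{k'}\to m(u_{l+1})$ and $F^+\to u_{l+1}-u_l$. By \eqref{F},
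$$\big|\eps\log\big(k(u_{l+1})-k(u_l)\big)-h_+(u_l)\big|\le2\eta$$
for small $\eps$. This closes the induction. Summing the lengths of the intervals and letting $\eta\to0$ proves the first claim.

We have also shown that $\max_{n\le k(s')}o_n\to0$. Suppose that $\chi\le n\le k(s')$ and $Z_n=1$. Then $Z$ has passed from $2$ to $1$. Either this passage lies within one interval $[k(u_l),k(u_{l+1})]$, where it is counted by $D^-$, or $Z_{k(u_l)}\notin J$ for some $l$. Both events have vanishing probability. This proves the second claim.

\medskip
\emph{Step 3: trapping at the balance point.} We claim that for every small $\delta>0$ there is $\hat s$, with $\hat s<s_*$ if $s_*>0$ and $\hat s=0$ otherwise, such that for small $\eps$
\begin{equation}\label{trap}
|m_n-m(s_*)|\le\delta\ \text{ for }k(\hat s)\le n\le n_\eps,\qquad\text{and}\qquad\sup_{n\le n_\eps}o_n\to0 .
\end{equation}
By (T1), choose $u^-<\hat s<s_*<u^+$ in $(0,u_*)$, all within $\delta/4$ of $s_*$, with $h_+(u^-)<h_-(u^-)$ and $h_+(u^+)>h_-(u^+)$. If $s_*=0$, we take $\hat s=0$ and omit $u^-$. If $s_*=1$, we omit $u^+$. We know that $m_{k(\hat s)}\to m(\hat s)$. By \eqref{bal}, $o_n\to0$ uniformly up to and including the first later time $n\le n_\eps$ with $|m_n-m(s_*)|>\delta$. At that time we would have $|s_n-s_*|>\delta/2$.

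Suppose that $s_n>s_*+\delta/2$. Take $2\eta<h_+(u^+)-h_-(u^+)$, and then $\delta_1<\delta/4$ so small that Step 1 holds with this $\eta$ and radius $2\delta_1$. Let $k'$ be the first time after $k(\hat s)$ with $s_{k'}\ge u^++\delta_1$. Let $k$ be the last time before $k'$ with $s_k\le u^+$. Step 1 applies on $[k,k']$ with $u=u^+$, and \eqref{F} gives $F^-\ge F^+$. Hence $\delta_1\le s_{k'}-s_k\le o(1)$, a contradiction. A downward exit is excluded in the same way at $u^-$. This proves \eqref{trap}.

\medskip
\emph{Step 4: proof of (i).} Let $n\le n_\eps$ depend on $\eps$, with $\eps\log n\to\lambda$. If $0<s<s(\lambda)$, then $\bar h(s)<\lambda$, since $\lambda$ is not a jump point. By \eqref{cross}, $k(s)\le n$ for small $\eps$. The function $\PP(\chi\le\cdot)$ is nondecreasing, so \eqref{cross} and \eqref{trap} give $\liminf s_n\ge s$. If $s(\lambda)<s<s_*$, then $\bar h(s)>\lambda$, so $n<k(s)$ and $s_n<s$. In all cases $\limsup s_n\le s_*$ by \eqref{trap}. Thus $m_n\to m(s(\lambda))$. Take $n=\lfloor t_\eps/T_\eps\rfloor$ and apply Theorem \ref{t1}(i).

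\medskip
\emph{Step 5: the law of $\chi$.} Let $n=\lfloor e^{\lambda/\eps}\rfloor$. Suppose first that $0<\lambda<\lambda_*$ and that $\lambda$ is not a jump point. If $s_*>0$, then $n\le k(s')$ for some $s'<s_*$. So \eqref{cross} and Step 4 give
$$\PP(\chi\le n)\to s(\lambda)=\PP\big(\bar h(\xi\wedge s_*)\le\lambda\big).$$
If $s_*=0$, the same limit holds: by \eqref{trap}, Step 1 applies on $[0,n]$ with any $\eta$, and $\PP(\chi\le n)\le\PP(Z_0\ne1)+F^+\to0$.

Now let $\lambda_*<\lambda<\Lambda$ and $\eta<\lambda-\lambda_*$. By \eqref{trap}, Step 1 applies on $[k(\hat s),n]$ with $u=s_*$. For $k(\hat s)\le l<n$, consider the event that $\chi>l$, $Z_l=1$ and the next visit of the continued walk to $J$ is at $2$. These events are disjoint. By \eqref{eff},
$$1\ge e^{-(h_+(s_*)+\eta)/\eps}\,\big(n-k(\hat s)\big)\Big(\PP(\chi>n)-\max_{l\le n}o_l\Big).$$
Hence $\PP(\chi>n)\to0$. We conclude that $\eps\log\chi\to\bar h(\xi\wedge s_*)$ in distribution.

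Under the assumptions of (iii), let $0<u<1/2$. By \eqref{cross},
$$\PP\big(k(u)<\chi\le k(1-u)\big)\to1-2u,\qquad\frac{k(1-u)-k(u)}{k(u)}\to0,$$
because $\max_{[u,1-u]}h_+<h_+(0)$. As $u$ is arbitrary, $\chi/k(1/2)\to1$ in probability.

\medskip
\emph{Step 6: from $\chi$ to $\tau^\eps$.} Fix $\lambda\in(\lambda_*,\Lambda)$. With probability tending to one, $\chi\le e^{\lambda/\eps}$, and $X^\eps$ comes within $\eta_\eps$ of $a_{Z_k}(m_k)$ during $\mathcal T_k$ for every $k\le e^{\lambda/\eps}+2$. The latter follows from Theorem \ref{t1}(iii). By Steps 2 and 3, all these $m_k$ are within $o(1)$ of the segment $\{m(s):s\le s_*\}$. So $G$ contains a ball of fixed radius around each $a_2(m_k)$. Hence $\tau^\eps<(\chi+1)T_\eps$ with probability tending to one.

Conversely, by \eqref{comp}, (M1) and compactness, there is $T_G$ such that $S^m_{T_G}G\subset\BB(a_2(m),r)$ for all $m$ near the segment. Let $k=\lfloor\tau^\eps/T_\eps\rfloor$. The flow $\mu^\eps$ is $o(1)$-close to $m_k$ on $\mathcal T_k\cup\mathcal T_{k+1}\cup\mathcal T_{k+2}$. Apply the strong Markov property at $\tau^\eps$, Lemma \ref{lldp}(c) and Lemma \ref{lstay}. With probability tending to one, $X^\eps$ stays in $\BB(a_2(m_k),r)$ throughout $\mathcal T_{k+2}$, and then $Z_{k+2}=2$.

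Therefore $\PP(|\tau^\eps/T_\eps-\chi|\le2)\to1$. Since $\eps\log T_\eps\to0$ and $h_+(0)>0$, Step 5 gives (ii). It also gives (iii), with $t_\eps^*=k(1/2)T_\eps$.\qed

\section{Application to examples}

\subsection{McKean-Vlasov stochastic $p$-Laplace equation}

Let $\mathcal O\subset\RR^d$ be a smooth bounded connected domain of volume one, and let $p>\max(2,d)$. Take $V=W^{1,p}(\mathcal O)$ and $H=L^2(\mathcal O)$. Let $\Delta_pu=\mathrm{div}(|\nabla u|^{p-2}\nabla u)$, with Neumann boundary conditions. Consider
\begin{equation}\label{pl}
dX_t^\eps=\big[D\Delta_pX_t^\eps+X_t^\eps-|X_t^\eps|^{p-2}X_t^\eps+b-\theta(X_t^\eps-\EE X_t^\eps)\big]dt+\sqrt\eps B\,dW_t ,
\end{equation}
where $D\ge1$ and $b,\theta\in\RR$. The interaction is attractive for $\theta>0$ and repulsive for $\theta<0$. We assume that $B\in L_2(U,H)$ is bounded from $U$ to $L^\infty(\mathcal O)$, and that its range contains the constants. No other non-degeneracy is required. Hypothesis \ref{h1} holds with $\alpha=p$; in (H2) the term $-\|u\|_{L^p}^p$ absorbs any multiple of $\|u\|^2$.

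Put $g_c(u)=(1-\theta)u-|u|^{p-2}u+c$. Fix small $\ell,\kappa_1,\bar c>0$, and let $I_-,I_0,I_+$ be the disjoint closed intervals of radius $2\ell$ centred at $-1,0,1$. We choose the constants so that the following holds for $|\theta|,|c|\le\bar c$. The function $g_c$ has exactly three zeros $u_-(c),u_0(c),u_+(c)$, which lie within $\ell$ of $-1,0,1$. Moreover $g_c'\le-\kappa_1$ on $I_\pm$, $g_c'>0$ on $I_0$, and $g_c'\le2$ everywhere.

For small $b$ and $\theta$, the contraction principle gives a unique solution $c(s)\in[-\bar c,\bar c]$ of
$$c=b+\theta\big[(1-s)u_-(c)+su_+(c)\big],\qquad 0\le s\le1 .$$
Its derivative has the sign of $\theta$. The wells are the constant functions $a_1=u_-(c(s))$ and $a_2=u_+(c(s))$. The skeleton equation is
\begin{equation}\label{plskel}
\dot y=D\Delta_py+g_c(y)+B\phi
\end{equation}
with $c=c(s)$. Let $\hh(c)$ be the infimal cost of passing from $u_-(c)$ to $u_+(c)$ in \eqref{plskel}. It is finite, since spatially constant paths can be realized. The symmetry $y\mapsto-y$ gives $h_\pm(s)=\hh(\pm c(s))$.

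\begin{theorem}\label{tpl}
There are $D_0,\theta_0,r>0$ such that, for $D\ge D_0$ and $|b|,|\theta|\le\theta_0$, Hypothesis \ref{h2} holds with $K=2$ and $\MM=\Sigma$, and $\hh$ is strictly decreasing. Let $X_0^\eps=u_-(c(0))$, and let $\tau^\eps$ be the hitting time of $\BB(1,r)$.

(i) If $c(0)<0$, then $\sup_{t\ge0}\EE\|X_t^\eps-X_0^\eps\|^2\to0$, and $\eps\log\tau^\eps\to\hh(c(0))$ in probability.

(ii) If $c(0)>0$ and $\theta>0$, then $\tau^\eps/t_\eps^*\to1$ in probability, where $t^*_\eps$ is deterministic and $\eps\log t_\eps^*\to\hh(c(0))$.

(iii) If $c(0)>0$ and $\theta<0$, put $s_*=\sup\{s:c(s)>0\}$. Then $\eps\log\tau^\eps$ converges in distribution to $\hh(c(\xi\wedge s_*))$, whose support is an interval of positive length.
\end{theorem}

\begin{proof}
We use two standard facts about \eqref{plskel}. The first is comparison. If $y_0\le y_0'$ and $c+B\phi\le c'+B\phi'$, then $y\le y'$, as one sees by testing with $(y-y')^+$. The second concerns $\phi=0$. The equation is then the gradient flow of a semiconvex energy which is bounded below, so $\int_1^\infty\|\dot y\|^2dt<\infty$; see \cite[Chapter III]{Br}. Hence all cluster points of an orbit are equilibria. Cluster points exist by Lemma \ref{lbasic}.

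\emph{Condition (M1).} There is $r>0$, independent of $D,\theta,c$, such that for $a=u_\pm(c)$ and $u\in V$ with $\|u-a\|\le3r$,
\begin{equation}\label{locdis}
\langle D\Delta_pu+g_c(u),u-a\rangle\le-\kappa_1\|u-a\|^2 .
\end{equation}
This is clear if $\|u-a\|_{L^\infty}\le\ell$. Otherwise, provided $3r\le\ell/2$, the oscillation of $u$ is at least $\ell/2$. Morrey's inequality then gives $\|\nabla u\|_{L^p}\ge\ell/C$. So the left side is at most $-(\ell/C)^p+2\|u-a\|^2$, and \eqref{locdis} holds for small $r$. This proves the first half of (M1).

For the second half, let $X$ be a noiseless solution of \eqref{pl} with $X_0\in\BB(a_\iota,2r)$, where the label $\iota$ has law $m(s)$. Put $R_t=\|X_t-a_\iota\|$ and $\bar R_t=(\EE R_t^2)^{1/2}$. While $R_t\le3r$,
$$\tfrac12\tfrac{d}{dt}R_t^2\le-\kappa_1R_t^2+|\theta|\bar R_tR_t .$$
Let $|\theta|\le\kappa_1/2$. As long as $\bar R_t\le3r$, this inequality keeps $R_t\le2r$ almost surely. By continuity of $\bar R$, the bound $R_t\le2r$ holds for all $t$. Taking expectations gives $\bar R_t\le2re^{-\kappa_1t/2}$.

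\emph{The equilibria.} Let $z$ be an equilibrium, with mean $\bar z$. Testing with $z-\bar z$ gives
$$D\|\nabla z\|_{L^p}^p\le2\|z-\bar z\|^2\le C\|\nabla z\|^2_{L^p}.$$
So for large $D$ the oscillation of $z$ is less than $\ell$. Since $\int g_c(z)=0$, the range of $z$ contains a zero of $g_c$. It therefore lies in the interior of one of the three intervals. If it lies in $I_\pm$, the same test shows that $z$ is constant, so $z=u_\pm(c)$. In the remaining case we call $z$ a saddle.

\emph{Condition (M2).} Let $\mathcal R_m$ be the set of equilibria. Let $z$ be a saddle and let $\delta>0$ be small. Apply the control with $B\phi=\delta\mathbf 1_{[0,1]}(t)$. Since $g_c$ increases on $I_0$, the function $z+\delta(t\wedge1)$ is a subsolution. So every cluster point $z'$ of the trajectory from $z$ satisfies $z'\ge z+\delta$. It is not a saddle, for then $\int g_c(z')>\int g_c(z)=0$. Thus $z'=a_2$. Letting $\delta\to0$ gives $Q_2(z,m)=0$, and similarly $Q_1(z,m)=0$.

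A nonnegative upper semicontinuous function is continuous at its zeros. So, by symmetry, it remains to prove that $Q_2$ is lower semicontinuous at $a_1$. Let $x_n\to a_1$, and let $y^n$ lead from $x_n$ to $a_2$ with controls $\phi_n$ of bounded cost. Put $t_n=\|x_n-a_1\|^2+1/n$. Testing with $y^n-a_1$, and using $\int_0^{t_n}\|\phi_n\|_Udt\le C\sqrt{t_n}$, we get
$$\sup_{t\le t_n}\|y^n_t-a_1\|^2+\int_0^{t_n}\|\nabla y_t^n\|^p_{L^p}dt\le Ct_n .$$
So at suitable times $t_n'\le t_n$, the functions $y^n_{t_n'}$ are bounded in $V$ and tend to $a_1$ in $H$. Since $p>d$, they converge uniformly. Thus $y^n_{t_n'}\le a_1+\delta_n$ for constants $\delta_n\to0$. Steer $a_1$ to $a_1+\delta_n$ at cost $O(\delta_n^2)$, and then use the part of $\phi_n$ after $t'_n$. By comparison, the cluster points of this trajectory are at least $a_2$, so it converges to $a_2$. Hence $Q_{12}\le I(\phi_n)+o(1)$, as required.

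\emph{Monotonicity of $\hh$.} Let $c<c'$, and let $\phi$ lead from $u_-(c)$ to $u_+(c)$. Put
$$\phi'=\phi-\frac{\delta\phi}{1\vee\|\phi\|_U},\qquad\delta=1\wedge\frac{c'-c}{\|B\|_{U\to L^\infty}} .$$
Then $c'+B\phi'\ge c+B\phi$ and $u_-(c')\ge u_-(c)$. By comparison, $\phi'$ leads from $u_-(c')$ to $u_+(c')$. Moreover
$$I(\phi)-I(\phi')\ge\frac\delta2\int\|\phi\|_U^2\wedge\|\phi\|_U\,dt .$$
Let $R=\|y-u_-(c)\|$, where $y$ is the trajectory controlled by $\phi$. While $R\le3r$, \eqref{locdis} gives
$$\tfrac12\tfrac{d}{dt}R^2\le-\kappa_1R^2+CR\|\phi\|_U\le C'\big(\|\phi\|_U^2\wedge\|\phi\|_U\big).$$
Since $R$ passes from $0$ to $3r$, the integral above is bounded below independently of $\phi$. Hence $\hh(c')<\hh(c)$.

It follows that $h_--h_+$ has the sign of $c(s)$. It also follows that $h_+$ is strictly decreasing for $\theta>0$ and strictly increasing for $\theta<0$. For small $\theta_0$ we have $\|a_2-1\|<r$, so $G=\BB(1,r)$ is admissible. The three assertions now follow from Theorems \ref{t2}(i) and \ref{t3}.
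\end{proof}

\subsection{McKean-Vlasov stochastic differential equations}

Let $V=H=U=\RR^d$, and consider
\begin{equation}\label{sde}
dX_t^\eps=\int f(X_t^\eps,y)\,\mu_t^\eps(dy)\,dt+\sqrt\eps\sigma(X_t^\eps,\mu_t^\eps)dW_t ,
\end{equation}
where $f\in C^1(\RR^{2d};\RR^d)$ and $\sigma$ is invertible. Let $a_1(m),\dots,a_K(m)$ be distinct points, continuous in $m\in\overline\MM$, with $\sum_jm_jf(a_i,a_j)=0$. Put
$$\mathsf L_i=\sum_jm_j\partial_xf(a_i,a_j),\qquad\mathsf J=\big(\delta_{ij}\mathsf L_i+m_j\partial_yf(a_i,a_j)\big)_{i,j\le K}.$$
For fixed $m$, write $x\rightsquigarrow y$ if \eqref{skel} can be steered from $x$ to $y$ at arbitrarily small cost.

\begin{theorem}\label{tSDE}
Suppose that \eqref{sde} satisfies Hypothesis \ref{h1}, and that for each $m\in\overline\MM$:

(a) all eigenvalues of $\mathsf L_1,\dots,\mathsf L_K$ and $\mathsf J$ have negative real part;

(b) the $\omega$-limit sets of $S^m$ are covered by finitely many compact sets. In each of them $x\rightsquigarrow y$ for all points $x,y$, and $x\rightsquigarrow a_i(m)$ for some $i$.

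\noindent Then Hypothesis \ref{h2} holds for some $r>0$, and so Theorems \ref{t1}--\ref{t3} apply.
\end{theorem}

\begin{proof}
The first half of (M1) is linearized stability. For the second half, represent the $i$-th cluster by a function $u_i\in L^\infty([0,1];\RR^d)$. The noiseless equation becomes the system
$$\dot u_i(\omega)=\sum_jm_j\int_0^1f(u_i(\omega),u_j(\omega'))\,d\omega',$$
whose right side is $C^1$ on $L^\infty$. Its linearization at $(a_i)$ acts as $\mathsf J$ on constants and as $(\mathsf L_i)$ on functions of mean zero. So $(a_i)$ is exponentially stable in $L^\infty$. The constants are uniform in $m$ by compactness.

Since $\sigma$ is invertible, the functions $Q_j(\cdot,m)$ are finite and continuous. By \eqref{dpp}, $x\rightsquigarrow y$ implies $Q_j(x,m)\le Q_j(y,m)$. So (M2) holds with $\mathcal R_m$ the union of the sets in (b).
\end{proof}

Self-stabilizing gradient diffusions correspond to $f(x,y)=-\nabla P(x)-\nabla F(x-y)$ and $\sigma=\mathrm{Id}$. Condition (b) holds when $P+F*\pi_m$ has finitely many critical points and its local minima are the $a_i(m)$. Indeed, from any other critical point a lower one can be reached at arbitrarily small cost.

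\begin{Rem}
We verify the example of the introduction. The frozen drift is $g_c(x)=\frac74x-x^3+c$. For $|c|\le\frac34$ it has three simple zeros $u_-<u_0<u_+$. The self-consistency equation is
$$c+\tfrac34\big[(1-s)u_-(c)+su_+(c)\big]=0 .$$
Its left side increases in both $c$ and $s$. So $c(s)$ decreases strictly from $\frac34$ to $-\frac34$, and $c(\frac12)=0$. The matrix $\mathsf J$ has entries $\delta_{ij}g_c'(a_i)-\frac34m_j$, so it has negative trace and positive determinant. Hence Theorem \ref{tSDE} applies. We have $h_\pm(s)=\hh(\pm c(s))$, where
$$\hh(c)=-2\int_{u_-}^{u_0}g_c(x)\,dx,\qquad \hh'(c)=-2(u_0-u_-)<0 .$$
Thus $s_*=\frac12$ and $h_+$ is strictly increasing. From $g_{3/4}=-(x+1)(x+\frac12)(x-\frac32)$ we find $h_+(0)=\frac3{32}$, while $h_+(\frac12)=\frac{49}{32}$. Apply Theorem \ref{t3} with $G=[1,2]$. The limit law of $\eps\log\tau^\eps$ has support $[\frac3{32},\frac{49}{32}]$, with an atom of mass $\frac12$ at the right end.
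\end{Rem}

\subsection{An equation without metastable distributions}

For a classical diffusion, the law at times $e^{(\lambda+o(1))/\eps}$ generically has a limit for all but finitely many $\lambda$ \cite[Chapter 6]{FW}. Theorem \ref{t3}(i) is an analogue for two wells. With three wells there is no such theorem, even in dimension one. For noise-induced oscillations of nonlinear diffusions at a fixed noise level, see \cite{Sch}.

\begin{theorem}\label{tosc}
Let $b(x)=-x(x^2-1)(x^2-4)$. There are $\lambda_0>0$ and a Lipschitz function $\sigma$ on $\RR\times\mathscr P_2$, bounded above and below by positive constants, such that the solution of $dX^\eps_t=b(X^\eps_t)dt+\sqrt\eps\sigma(X^\eps_t,\mu_t^\eps)dW_t$, $X_0^\eps=0$, satisfies
$$\liminf_{\eps\to0}\ \inf_{t\ge0}\ \sup_{0\le s\le e^{\lambda_0/\eps}}\WW(\mu^\eps_{t+s},\mu_t^\eps)>0 .$$
\end{theorem}

\begin{proof}
The wells are $a_1=-2$, $a_2=0$ and $a_3=2$. For any $\sigma$ as in the statement, Theorem \ref{tSDE} applies with $\MM=\Sigma$. Identify $m$ with the point $z=(m_1,m_3)$ of a triangle in the Euclidean plane, and let $z_0=(\frac13,\frac13)$. Choose a Lipschitz vector field $\Xi$ of length at most one, which has length one for $|z-z_0|\ge\frac1{20}$. We require it to point radially outward near the circle $|z-z_0|=\frac1{20}$, and radially inward for $|z-z_0|\ge\frac15$. The latter region contains the boundary of the triangle.

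To the moves $1\to2$, $2\to1$, $2\to3$, $3\to2$ attach the vectors $v=(-1,0)$, $(1,0)$, $(0,1)$, $(0,-1)$ and the intervals $I_v=(-2,-1)$, $(-1,0)$, $(0,1)$, $(1,2)$, respectively. The cost of the move $v$ is $Q_v=2\int_{I_v}|b|\sigma^{-2}dx$. Also $Q_{13}=Q_{12}+Q_{23}$ and $Q_{31}=Q_{32}+Q_{21}$.

Take $0\le\psi_v\in C_c^\infty(I_v)$ with $2\int|b|\psi_v=1$. Take Lipschitz functions $f_i$ with $f_i(a_j)=\delta_{ij}$, and put $z(\mu)=(\mu(f_1),\mu(f_3))$. Define
$$\sigma(x,\mu)^{-2}=1+\sum_v\psi_v(x)\big(C_v-v\cdot\Xi(z(\mu))\big).$$
We choose the constants $C_v\ge1$ so that $Q_v=C_0-v\cdot\Xi(z)$, with a common $C_0>3$.

Let $z_k$ correspond to $m_k$. Near the inner circle all three masses are bounded below, and Theorem \ref{t1}(ii) gives
$$z_{k+1}-z_k=\sum_vv\,e^{-(C_0-v\cdot\Xi(z_k)+o(1))/\eps}+O(e^{-C_0/\eps}).$$
Some $v$ has $v\cdot\Xi\ge1/\sqrt2$, and its term dominates all terms with $v\cdot\Xi\le0$. So $(z_{k+1}-z_k)\cdot\Xi(z_k)>0$, and $|z_k-z_0|$ increases there. The steps tend to zero, and $z_k$ starts near $(0,0)$. It therefore stays in the compact set $\Sigma'=\{|z-z_0|\ge\frac1{20}\}$ for all $k$.

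The definition of $w_i$ gives $w_1-w_2=Q_{21}-Q_{12}=-2\Xi_1$ and $w_3-w_2=-2\Xi_2$. Suppose that $m$ charges only minimizers of $w_\cdot(m)$. Then $\Xi(z)\cdot(z'-z)\le0$ for all $z'$ in the triangle. This is impossible for $z\in\Sigma'$: at interior points of the triangle $\Xi\ne0$, and at boundary points we can take $z'=z_0$. Hence $\overline\Lambda\le\max Q_{ij}\le2C_0+2$ on $\Sigma'$.

Let $\lambda_0>2C_0+2$. If the assertion failed, the supremum would tend to zero along some sequence $(\eps,t_\eps)$. Along a subsequence, $X^\eps_{t_\eps}$ is prepared at a point of $\Sigma'$, by Theorem \ref{t1}(i) and \eqref{mom}. This contradicts Theorem \ref{t2}(ii).
\end{proof}

\end{document}
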